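\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\HP}{{\mathbb{HP}}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cH}{{\mathcal H}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Complex manifolds with concentrated Betti numbers]{Complex manifolds with Betti numbers concentrated in degrees $0,\ n/2,\ n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

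\begin{document}

\begin{abstract}
Su characterized the rational cohomology rings of closed almost complex manifolds of dimension $n=4k$ whose Betti numbers vanish outside the degrees $0,n/2,n$. We show that in dimensions $8$ and $12$ a positive proportion of the resulting Betti sequences belong to compact \emph{complex} manifolds. In dimension $8$, where the Euler characteristic has to be divisible by $6$, we realize every positive multiple of $24$ and every sufficiently large multiple of $18$. In dimension $12$ we realize an infinite arithmetic progression. In every complex dimension at least $4$ we also obtain compact complex manifolds with $b_1=b_2=b_3=0$ and unbounded Euler characteristic. All these manifolds have finite fundamental group. They are built from an ample divisor and a hyperbolic automorphism of an abelian variety, by a holomorphic version of the Cappell--Shaneson construction.
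\end{abstract}

\maketitle

\section{Introduction}

Let $H^*$ be a rational Poincar\'e duality algebra of dimension $n=4k>4$ which vanishes outside the degrees $0,n/2,n$. If $H^*$ is the cohomology of a closed manifold, its intersection form is $a\langle1\rangle\oplus b\langle-1\rangle$ over $\Q$ (\cite[IV.2.6]{MH73}). So $H^*$ is determined by the Euler characteristic $\chi=a+b+2$ and the signature $\sigma=a-b$. Which of these algebras are the cohomology of a compact complex manifold?

For almost complex manifolds the answer is known. Albanese and Milivojevi\'c \cite{AM19}, Hu \cite{Hu21} and Su \cite{Su22} excluded $b_{n/2}=1$, and Su \cite{Su22} used rational surgery to describe all realizable pairs $(\chi,\sigma)$. In the first two dimensions the conditions are $a,b>0$ together with
\begin{align}
n=8:&\qquad \chi\equiv0 \bmod 6,\qquad 3\sigma\equiv\chi \bmod 48,\label{su8}\\
n=12:&\qquad \chi\equiv0\bmod 4,\qquad \sigma\equiv0\bmod 2^8\cdot31\label{su12}
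\end{align}
(\cite[Section 4.2]{Su22}). They are necessary whatever the fundamental group. In dimension $8$ the pairs with $\chi=3\sigma=6d$ belong to
\[
N_d=\#_{4d-1}\HP^2\ \#_{2d-1}\overline{\HP^2},\qquad d\geq1,
\]
and these are exactly the almost complex connected sums of quaternionic projective planes (\cite[6.1]{Mil21}, \cite{Man26}).

The problem behind this work, stated at the beginning of \cite{AM19}, is whether integrability restricts the topology any further; see also \cite{Ste25}. Surgery theory does not produce integrable structures. Moreover, a manifold with cohomology $H^*$ is not K\"ahler, since $b_2=0$, and it is not a torus bundle like the Calabi--Eckmann manifolds, since $\chi>0$. In dimension $6$, conifold transitions give complex structures on connected sums of copies of $S^3\times S^3$ (\cite{Fri91}, \cite{LT96}). In 2026 Alp\"oge and Claude \cite{Alp26} constructed a complex structure on $S^6$, and variants followed in \cite{Eng26}, \cite{LR26}, \cite{Via26}, \cite{Wan26}. Thus $S^6\times S^6$ realizes the smallest solution of \eqref{su12}. We know of no construction in the literature which gives infinitely many of the algebras $H^*$ in any one dimension $n=4k>4$. This paper gives one for $n=8$ and $n=12$.

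Our starting point is Engel's description \cite{Eng26} of the six-sphere. He divides a $\C^*$--bundle over a rational elliptic surface by a lift of a translation, where the lift degenerates along one fiber. We use a hyperbolic automorphism of an abelian variety instead. The lift can then degenerate along an \emph{ample} divisor of arbitrarily large degree, and the Lefschetz theorem confines the growth of cohomology to the middle degree. The remaining classes of degrees $1$ and $2$ are removed by one surgery along an elliptic curve. On the orbit space of a circle action, this is the surgery on a mapping torus used by Cappell and Shaneson \cite{CS76}. Related holomorphic surgeries occur in \cite{Tsu84} and \cite{BM06}, and automorphisms of infinite order were used to build non-K\"ahler manifolds in \cite{Mag12} and \cite{HS23}. In dimension $12$ we also imitate the construction of Beauville surfaces (see \cite{Cat00}). Our proofs do not depend on the results about $S^6$.

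Section \ref{sec:2} proves a realization theorem, which produces a complex manifold from an automorphism and a divisor satisfying four conditions. Section \ref{sec:3} verifies the conditions on powers of an elliptic curve. Section \ref{sec:4} deduces the following results.

\begin{maintheorem}\label{A}
Let $\chi$ be a positive multiple of $24$, or a sufficiently large multiple of $18$. There is a compact complex manifold of real dimension $8$ with Betti numbers
\[
(1,0,0,0,\chi-2,0,0,0,1),
\]
signature $\chi/3$, and fundamental group $\Z/2$ or $\Z/3$ respectively. It has the rational cohomology ring of $N_{\chi/6}$.
\end{maintheorem}

Asymptotically, this is one half of the middle Betti numbers allowed by \eqref{su8}.

\begin{maintheorem}\label{B}
For every $\chi$ in an infinite arithmetic progression, there is a compact complex manifold of real dimension $12$ with finite fundamental group, signature $0$, and Betti numbers $b_i=0$ except $b_0=b_{12}=1$ and $b_6=\chi-2$.
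\end{maintheorem}

\begin{maintheorem}\label{Cthm}
In every even real dimension $n\geq8$ there are compact complex manifolds with fundamental group $\Z/2$, with $b_1=b_2=b_3=0$, and with $|\chi|$ arbitrarily large. If $4$ divides $n$, all their odd Betti numbers vanish.
\end{maintheorem}

\section{A realization theorem for complex manifolds}\label{sec:2}

Cohomology has rational coefficients unless a sheaf is indicated. Let $A=\C^g/\Pi$ be a complex torus with $g\geq2$, and let $\Phi$ be an automorphism of $A$ fixing $0$. Suppose that multiplication by $\rho=e^{2\pi i/r}$ preserves $\Pi$. Let $\tau\in A$ be a point of order $p\geq1$ fixed by $\Phi$ and $\rho$; we also write $\tau$ for the translation by this point. Then
\[
G=\langle\rho\rangle\times\langle\tau\rangle\cong\Z/r\times\Z/p
\]
acts on $A$ and commutes with $\Phi$. For a $G$--invariant effective divisor $D$, we linearize $\cO(D)$ so that its canonical section is invariant. Theorems \ref{A} and \ref{Cthm} need only the case $\tau=0$, with $\nu$ an embedding, of the following statement.

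\begin{theorem}\label{real}
Let $S$ be a compact connected complex $G$--manifold of complex dimension $g-1$, and let $\nu:S\to A$ be an equivariant, generically injective, holomorphic immersion with image $\bar S$. Let $L$ be a $G$--linearized holomorphic line bundle on $A$. Assume:
\begin{enumerate}[label={\upshape(\roman*)}]
\item $\Phi$ is diagonalizable on $\C^g$ and has no eigenvalue $1$ on $H^k(A)$ for $0<k<2g$.
\item Either $\nu$ is an embedding, or $g=2$ and the stabilizer of each point of $\bar S$ preserves every branch of $\bar S$ through that point.
\item $\Phi^*L\cong L\otimes\cO(\bar S)$ as $G$--linearized line bundles.
\item $0\notin\bar S$, and $\rho$ acts on the fiber $L_0$ by $e^{2\pi i/r}$.
\end{enumerate}
Then there is a compact connected complex manifold $X$ of complex dimension $g+1$, on which $S^1\times G$ acts by biholomorphisms, with the following properties.
\begin{enumerate}[label={\upshape(\alph*)}]
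\item The circle has fixed set $S$, with normal weights $1$ and $-1$, and acts freely elsewhere. In particular $\chi(X)=\chi(S)$.
\item $H^k(X)=0$ for $k=1,2,2g,2g+1$, and $H^k(X)\cong H^{k-2}(S)$ as $G$--modules for $3\leq k\leq2g-1$.
\item $\pi_1(X)$ is finite. It is trivial if $p=1$ and $(\Phi-1)\Pi=\Pi$.
\item Let $1\neq h\in G$. Suppose that every fixed point $y\in A$ of $h$ lies outside $\bar S$, and that $h$ acts nontrivially on each such fiber $L_y$. Then $h$ has no fixed point in $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1. A conic bundle glued to itself.} Put $\varphi=\tau\circ\Phi$. The linearization identifies $\varphi^*L$ with $\Phi^*L$. By (iii), $\bar S$ is the divisor of an invariant section $s$ of $L^{-1}\otimes\varphi^*L$. Choose a $G$--invariant Hermitian metric on $L$, and scale $s$ so that $|s|<1/4$ everywhere. Let
\[
W=\{(u,v)\in\varphi^*L\oplus L^{-1}\ :\ uv=s,\ \ |u|\leq1,\ \ |v|\leq1\}.
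\]
The group $G$ acts on $W$, and $S^1$ acts with weight $1$ on $u$ and weight $-1$ on $v$. If $\nu$ is an embedding, then $W$ is smooth and its fixed set is $\{u=v=s=0\}=S$.

Otherwise $g=2$, and we replace $W$ by a small resolution. By (ii) we can order the branches at the singular points of $\bar S$ in a $G$--invariant way. Near such a point write $s=s_1\cdots s_m$ in that order. Take the closure of the graph of the functions
\[
\xi_j=u/(s_1\cdots s_j)\in\CP^1,\qquad 1\leq j<m .
\]
It is covered by the charts $\{u_jv_j=s_j\}$, where $u_j=u/(s_1\cdots s_{j-1})$ and $v_j=v/(s_{j+1}\cdots s_m)$. These charts are smooth because the branches are smooth. The modification is independent of the choice of equations and changes only the fiber over the singular point. Both actions lift, and the fixed set of the circle is the normalization $S$ of $\bar S$. In either case (a) holds on $W$.

The two boundary components $\{|v|=1\}$ and $\{|u|=1\}$ are disjoint. Near the first, the map $(y,u,v)\mapsto v^{-1}\in L_y$ identifies $W$ holomorphically with the outer side of the unit circle bundle in $L$. Near the second, the map $(y,u,v)\mapsto u\in L_{\varphi(y)}$ identifies $W$ with the inner side. Gluing the two sides gives a compact connected complex manifold $X_0$ with an action of $S^1\times G$.

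Each fiber of $W\to A$ is an annulus, or a chain consisting of a disc, some spheres (possibly none) and another disc. Its quotient by $S^1$ is an interval. Locally over $A$, the continuous function
\[
|u|^2-|v|^2+\sum_j\frac{|\xi_j|^2}{1+|\xi_j|^2}
\]
increases strictly along these intervals. Rescale it on each fiber to have range $[0,1]$, and patch with a partition of unity on $A$. This gives a homeomorphism $W/S^1\cong A\times[0,1]$ over $A$. Hence $X_0/S^1$ is the mapping torus $M_\varphi$ of $\varphi$.

\smallskip
\emph{Step 2. A normal form near an elliptic curve.} Define $\gamma:L_y\to L_{\Phi(y)}$ by $\gamma(z)=s(y)z$. It commutes with $G$. Over $A\setminus\bar S$, the coordinate $z=v^{-1}$ identifies $W$ with $\{|z|\geq1\geq|\tau\gamma(z)|\}$, and the gluing map is $\tau\gamma$. The periodic orbit $\{0,\tau,\dots,(p-1)\tau\}$ of $\varphi$ avoids $\bar S$. The annuli over it therefore form a $G$--invariant elliptic curve
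\[
F=(L_0\setminus0)/\langle\gamma^p\rangle\subset X_0 .
\]
The germ of $X_0$ along $F$ is the germ of $L$ along $L_0\setminus 0$ modulo $\gamma^p$. On this germ $\tau$ acts as $\gamma^{-1}$.

Choose linear coordinates in which $\Phi=\operatorname{diag}(\lambda_1,\dots,\lambda_g)$, and trivialize $L$ near $0$ so that $\rho(z,y)=(\rho z,\rho y)$. Then
\[
\gamma(z,y)=(e^{-\kappa(y)}z,\Phi y),
\]
where $\kappa=\sum\kappa_Iy^I$ is $\rho$--invariant and $\re\kappa(0)>0$.

If $\lambda^I\neq1$, then $\lambda^I-1$ is a nonzero algebraic integer in a fixed number field, and its conjugates grow at most exponentially with $|I|$. Its norm has absolute value at least $1$, so $|\lambda^I-1|\geq c^{|I|}$ for some $c>0$. Hence
\[
f(y)=\sum_{\lambda^I\neq1}\frac{\kappa_I}{\lambda^I-1}\,y^I
\]
converges near $0$, and it is $\rho$--invariant. Replacing $z$ by $e^{f(y)}z$ replaces $\kappa$ by $\kappa-f\circ\Phi+f$. We may therefore assume that $\kappa$ contains only $\Phi$--invariant monomials. Its series then converges on the union of all $\Phi$--translates of a small ball, and its values there are close to $\kappa(0)$.

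Write $z=e^{-\kappa(y)\zeta}$ and $\varpi(y)=2\pi i/\kappa(y)$, so that $\im\varpi>0$. In the coordinates $(\zeta,y)$, the map $\gamma$ and the circle action lift to
\[
\gamma(\zeta,y)=(\zeta+1,\Phi y),\qquad \delta_\theta(\zeta,y)=(\zeta+\theta\varpi(y),y)\quad(\theta\in\R),
\]
and $\delta_1$ is the deck transformation of $\zeta\mapsto z$. Choose $\Lambda=\operatorname{diag}(\Lambda_1,\dots,\Lambda_g)$ with $e^\Lambda=e^{-2\pi i/p}\Phi$. After adding large multiples of $2\pi i$ to the $\Lambda_j$, we have
\begin{equation}\label{expand}
\re\bigl(-\varpi(0)\Lambda_j\bigr)>0\qquad\text{for all }j .
\end{equation}
For small $0<\eta<1$, let $T$ be the open set of points $(\zeta,y)$ of the form
\[
y=e^{\alpha\Lambda}w,\qquad\zeta=\alpha+\beta\varpi(y),\qquad \alpha,\beta\in\R,\quad w\in\C^g,\ |w|<\eta .
\]
Such a point $y$ lies in a $\Phi$--translate of a small ball. So $\varpi$ is defined on $T$, and \eqref{expand} holds uniformly with $\varpi(y)$ in place of $\varpi(0)$. The function $|w|$ is invariant under $\gamma$ and $\delta_\theta$. For small $\eta$, the quotient $U=T/\langle\gamma^p,\delta_1\rangle$ is an invariant tubular neighborhood of $F=\{w=0\}$ in $X_0$.

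\smallskip
\emph{Step 3. The surgery.} The functions
\[
t=e^{2\pi i\zeta/p},\qquad x=e^{-\zeta\Lambda}y=e^{-\beta\varpi\Lambda}w
\]
identify $T/\langle\gamma^p\rangle$ with an open set $\Omega^*\subset\C^*\times\C^g$. In these coordinates
\begin{equation}\label{newaction}
\begin{gathered}
\delta_\theta(t,x)=(e^{2\pi i\theta\varpi/p}\,t,\ e^{-\theta\varpi\Lambda}x),\\
\gamma(t,x)=e^{2\pi i/p}(t,x),\qquad \rho(t,x)=\delta_{-1/r}(t,\rho x).
\end{gathered}
\end{equation}
Thus $\delta_\theta$ contracts $t$ and expands $x$ for $\theta>0$.

We claim that $\Omega=\Omega^*\cup(\{0\}\times\C^g)$ is open in $\C\times\C^g$. Let $t\to0$ through nonzero values, with $x$ bounded. Choose $\zeta=\alpha_0+\beta_0\varpi(0)$ with $0\leq\alpha_0<p$ and $t=e^{2\pi i\zeta/p}$. Then $\beta_0\to+\infty$, and $y=e^{\zeta\Lambda}x$ is exponentially small in $\beta_0$ by \eqref{expand}. Writing $\zeta=\alpha+\beta\varpi(y)$ gives $\alpha=\alpha_0+O(\beta_0|y|)$, which is bounded. Therefore $w=e^{-\alpha\Lambda}y\to0$, and the claim follows.

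The same computation shows that $|w|$ and $\varpi$ extend continuously to $\Omega$, with values $0$ and $\varpi(0)$ on $\{t=0\}$. By the Riemann extension theorem $\varpi$ is holomorphic on $\Omega$. So the maps \eqref{newaction} extend to automorphisms of $\Omega$.

The map $\delta_1$ multiplies $|x|$ by a factor lying in a compact subinterval of $(1,\infty)$. It therefore acts freely and properly discontinuously on $\Omega\setminus\{x=0\}$. The quotient $U'$ is a complex manifold. It is the union of $U\setminus F$ and the divisor
\[
D=\{t=0\}=(\C^g\setminus0)/\langle\delta_1\rangle,
\]
which is a Hopf manifold.

The function $|w|:U'\to[0,\eta)$ vanishes exactly on $D$, and it is proper. Indeed, represent a sequence with $|w|\leq\eta'<\eta$ by points with $1\leq|x|\leq R$, for a fixed $R$. These points have $\beta\geq0$. If $\beta$ is bounded along a subsequence, then a subsequence converges in $\Omega^*$. Otherwise $t\to0$, and a subsequence converges to a point of $D$. It follows that
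\[
X=(X_0\setminus F)\cup_{U\setminus F}U'
\]
is a compact Hausdorff complex manifold with an action of $S^1\times G$.

The circle acts freely on $D$,with quotient $S^{2g-1}$, which proves (a). The group $G$ also acts freely on $D$. Indeed, by \eqref{newaction} the lifts of $\rho^a\tau^b$ to $\C^g\setminus0$ are the maps $\delta_{k-a/r}$, $k\in\Z$, composed with a scalar of modulus one. Such a map preserves $|x|$ only if $k=a/r$, and then it is the scalar $e^{-2\pi ib/p}$.

A fixed point of $h\neq1$ in $X$ therefore comes from a fixed point in $W$, lying over a fixed point $y\in A$. Under the hypothesis of (d) we have $v\neq0$ over $y$, and $h$ moves $v$. This proves (d).

\smallskip
\emph{Step 4. The topology of $X$.} By (a), $M=X/S^1$ is a closed oriented topological manifold of dimension $2g+1$, containing $S$ in codimension $3$. It is obtained from $M_\varphi$ by removing the circle $K=F/S^1$ and inserting the sphere $D/S^1=S^{2g-1}$.

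By (i) and the Wang sequence, $M_\varphi$ has the rational cohomology of $S^1\times S^{2g}$, and $K$ generates $H_1(M_\varphi;\Q)$. Hence
\[
H^k(M,S^{2g-1})\cong H^k(M_\varphi,K)=0\qquad(k<2g).
\]
So $H^k(M)=0$ for $0<k\leq2g-2$. Since $2g-2\geq g$, Poincar\'e duality shows that $M$ is a rational homology sphere.

The first direct image of $\Q$ under $X\to M$ is the constant sheaf on $M\setminus S$, extended by zero. The Leray spectral sequence therefore gives the $G$--equivariant exact sequence
\[
\cdots\to H^k(M)\to H^k(X)\to H^{k-1}(M,S)\to H^{k+1}(M)\to\cdots .
\]
For $1\leq k\leq2g-1$ we obtain $H^k(X)\cong H^{k-1}(M,S)\cong\widetilde H^{k-2}(S)$. Together with duality on $X$, this proves (b).

Removing $S$ changes the fundamental group of neither $X_0$ nor $M_\varphi$. A free circle orbit is null-homotopic in a $3$--sphere linking $S$. Thus $\pi_1(X_0)=\pi_1(M_\varphi)=\Pi\rtimes_\Phi\Z$. Removing $F$ does not change this group, and inserting $D$ kills the meridian of $D$, which represents the class of $K$. So $\pi_1(X)$ is an extension of $\Z/p$ by a quotient of $\Pi/(\Phi^p-1)\Pi$. The numbers $|\lambda_j|^2$ are eigenvalues of $\Phi$ on $H^2(A)$, so by (i) no $\lambda_j$ is a root of unity. This proves (c).
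\end{proof}

\section{Automorphisms and invariant divisors}\label{sec:3}

We now verify the conditions of Theorem \ref{real}. Throughout, $\omega=e^{2\pi i/3}$, $E=\C/\Z[\omega]$ and $A=E^g$. The group $\NS(A)$ consists of the Hermitian $g\times g$ matrices over $\Z[\omega]$, with the product principal polarization corresponding to the identity matrix $I_g$. A class $H$ is ample if and only if it is positive definite, and its top self-intersection is $g!\det H$.

A matrix $\Phi\in GL_g(\Z)$ acts on $\NS(A)$ by $H\mapsto\Phi^TH\Phi$. If $\lambda_1,\dots,\lambda_g$ are its eigenvalues, then its eigenvalues on $H^k(A)$ are the $\lambda^I$ with $I\in\{0,1,2\}^g$ and $|I|=k$.

\begin{proposition}\label{matrix}
For $g\geq3$, let $\Phi_g\in GL_g(\Z)$ be the companion matrix of $x^g+(-1)^g(x-1)$. Then $\Phi_g$ satisfies \textup{(i)}, and $(\Phi_g-1)\Pi=\Pi$. The endomorphism $B\mapsto\Phi_g^TB\Phi_g-B$ of $M_g(\Z)$ is injective, and for $g=3$ it is bijective.
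\end{proposition}

\begin{proof}
The polynomial has value $1$ at $x=1$, so $\Phi_g-1$ is invertible over $\Z$. Its roots have product $-1$. They are the negatives of the roots of $x^g-x-1$, whose Galois group is the full symmetric group (\cite{Osa87}). In particular they are distinct.

Suppose $\lambda^I=1$ and $I_i\neq I_j$. Applying the transposition $(i\,j)$ shows that $\lambda_i/\lambda_j$ is a root of unity, and then the same holds for all pairs of roots. So all roots have the same modulus, which must be $1$. But $x^g-x-1$ has a real root greater than $1$. Hence $I$ is constant. Since $\lambda_1\cdots\lambda_g=-1$, condition (i) follows.

The endomorphism of $M_g(\Z)$ has the nonzero eigenvalues $\lambda_i\lambda_j-1$. For $g=3$ the polynomial $x^3-x+1$ has value $1$ at both $1$ and $-1$, so the numbers $\lambda_i\pm1$ are algebraic units. Then so are $\lambda_i^2-1$ and, for $\{i,j,k\}=\{1,2,3\}$, the numbers $\lambda_i\lambda_j-1=-(1+\lambda_k)/\lambda_k$. The determinant is therefore $\pm1$.
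\end{proof}

For $r\in\{2,3\}$ and $\rho=e^{2\pi i/r}$, let $\cH_r$ be the group of Hermitian matrices with entries in the ideal $(1-\rho)\Z[\omega]$. This ideal is generated by $2$ for $r=2$, and by $\sqrt{-3}$ for $r=3$.

\begin{proposition}\label{smooth}
Let $r\in\{2,3\}$, $\tau=0$ and $\Phi\in GL_g(\Z)$. Suppose that $H=\Phi^TB\Phi-B$ with $B\in\cH_r$. Suppose also that either $H$ is diagonal and positive definite, or $H-grI_g$ is positive definite. Then there are a smooth connected divisor $S\subset A$ of class $H$ and a line bundle $L$ satisfying \textup{(ii)--(iv)}, such that every $h\neq1$ in $G=\langle\rho\rangle$ satisfies the hypothesis of \textup{(d)}.
\end{proposition}

\begin{proof}
A line bundle on $A/G$ is the same thing as a $G$--linearized line bundle on $A$ on which $G$ acts trivially at each fixed point. We first show that $\Pic(A/G)\to\NS(A)$ is injective and that its image contains $\cH_r$.

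An element of the kernel is a unitary flat bundle, given by a character of $\Pi\rtimes G$ which is trivial on all elements of finite order. These elements generate the group, so the character is trivial.

The diagonal matrices in $\cH_r$ come from $\cO_E(r\cdot0)$, which is pulled back from $E/G=\CP^1$. For the other entries use the Poincar\'e bundle $P=\cO(\Delta-0\times E-E\times0)$ on $E\times E$. It is invariant under the diagonal action of $G$ and trivial on $E\times0$. So it has a linearization which is trivial at all fixed points in $E\times 0$. If $\beta\in(1-\rho)\Z[\omega]$, the map $y\mapsto(y_i,\beta y_j)$ sends every fixed point of $A$ into $E\times0$. The pullback of $P$ therefore descends to $A/G$. These pullbacks supply all the off-diagonal entries.

Next we show that $H$, as a line bundle on $A/G$, is globally generated. If $H$ is diagonal, it is pulled back from an ample bundle by the finite map $A/G\to(\CP^1)^g$. In particular $H_1=rI_g$ is ample and globally generated. In the other case $H-iH_1$ is ample for $1\leq i\leq g$, so
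\[
H^i(A/G,H-iH_1)=H^i(A,H-iH_1)^G=0 .
\]
Thus $H$ is $0$--regular with respect to an ample globally generated bundle, and hence is globally generated (\cite[Theorem 1.8.5]{Laz04}).

Let $S\subset A$ be the zero set of a general invariant section of $H$. It avoids the finitely many fixed points, is smooth by Bertini's theorem, and is connected because it is ample. Let $L$ be the pullback of the bundle of class $B$ on $A/G$, with its linearization twisted by the character $\rho\mapsto e^{2\pi i/r}$. The injectivity proved above gives (iii). At every fixed point $\rho$ acts on $L$ by $e^{2\pi i/r}$. Since $r$ is prime, this gives (iv) and the hypothesis of (d).
\end{proof}

For dimension $12$ we need invariant curves of large genus with rational quotient. Take $g=2$, $\rho=\omega$ and $\tau=(e,0)$, where $e\in E$ is a nonzero fixed point of $\omega$. Then $G\cong(\Z/3)^2$. The matrix
\[
\Phi=\begin{pmatrix}1&1\\3&2\end{pmatrix}
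\]
fixes $\tau$. Its eigenvalues $(3\pm\sqrt{13})/2$ have product $-1$, so it satisfies (i).

\begin{proposition}\label{curves}
For this $G$ and $\Phi$ there is an integer $q\geq1$ with the following property. For every positive multiple $N$ of $q$, there are $\nu:S\to A$ and $L$ satisfying \textup{(ii)--(iv)} such that
\[
S/G\cong\CP^1,\qquad\chi(S)=-18(2N-1),
\]
and the nontrivial elements of $\langle\rho\rangle$ and $\langle\tau\rangle$ satisfy the hypothesis of \textup{(d)}.
\end{proposition}

\begin{proof}
For $j=0,\pm1$, the fixed set of $\tau^j\rho$ is $P_j=\{y:(1-\omega)y=j\tau\}$. All other points of $A$ have trivial stabilizer. Choose $y_\pm\in P_{\pm1}$ and put
\[
C_m^\pm=y_\pm+\{(mx,x):x\in E\},\qquad m\in\Z .
\]
The elliptic curve $C^\pm_m$ is preserved by $\tau^{\pm1}\rho$, with rational quotient. Its $G$--orbit $D_m^\pm$ consists of three disjoint curves. Comparing second coordinates shows that $C_m^\pm$ meets $P_j$ only for $j=\pm1$, with the same sign. If $m\neq m'$, then $C_m^+$ and $C_{m'}^-$ meet transversally in $(m-m')^2$ points, all of which consequently have trivial stabilizer.

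Let $\Pic^G(A)$ be the group of $G$--linearized line bundles. Its map to $\NS(A)$ has finite kernel, because $\rho$ has only finitely many fixed points on $\Pic^0(A)$. So it is finitely generated, and by (i) the subgroup
\[
J=3(\Phi^*-1)\Pic^G(A)
\]
has finite index $q$. Infinitely many of the bundles $\cO(D_m^+)$ lie in one coset of $J$, and likewise for the $\cO(D_m^-)$. Choose $N$ divisors from each of these two infinite families, with all indices $m$ differing by at least $2$. Their sum $D_0$ is reduced, and its class lies in $J$ because $q\mid N$.

Arrange the $2N$ divisors in a chain with alternating signs. For each consecutive pair $D_m^\pm,D_{m'}^\mp$, choose a point of $C_m^\pm\cap C_{m'}^\mp$, and join the two divisors along the nine points of its orbit. There are at least four points to choose from, and the previous orbit meets $C_m^\pm$ in only three points. So successive orbits can be chosen disjoint.

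We obtain an abstract nodal $G$--curve $\Gamma$ with $9(2N-1)$ nodes, and an equivariant unramified map $\nu_0:\Gamma\to A$ with image $D_0$. The curve $\Gamma$ is connected because $\tau\rho$ and $\tau^{-1}\rho$ generate $G$. The quotient $\Gamma/G$ is a chain of rational curves.

We now smooth $\Gamma$. The normal bundle of $\nu_0$ is $\cN=K_\Gamma\otimes\bigwedge^2\C^2$, where $K_\Gamma$ is the dualizing sheaf. Deformations of $(\Gamma,\nu_0)$ have tangent space $H^0(\cN)$ and obstructions in $H^1(\cN)$. A section smooths a node to first order exactly when it does not vanish there (see \cite[Section 2]{GHS03}). For equivariant deformations one takes $G$--invariants.

Let $\cN'\subset\cN$ be the subsheaf of sections vanishing at the nodes. It is the direct sum, over the irreducible components $C$ of $\Gamma$, of the sheaves $K_C\otimes\bigwedge^2\C^2$. The element $\tau^{\pm1}\rho$ which preserves $C$ acts trivially on $H^1(K_C)$, and by $\omega^2$ on $\bigwedge^2\C^2$. Hence $H^1(\cN')^G=0$. It follows that $H^1(\cN)^G=0$. Since $G$ permutes the nodes freely, it also follows that some invariant section of $\cN$ is nonzero at every node. So $\nu_0$ has arbitrarily small equivariant deformations $\nu:S\to A$ with $S$ smooth and connected.

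For a small deformation, $\nu$ is an immersion and its image avoids $P_0$. It is generically injective because $D_0$ is reduced. Every point of $\nu^{-1}(P_{\pm1})$ lies in a small invariant disc around a fixed point, on which $\nu$ is injective. It is therefore that fixed point, which proves (ii). The curve $S/G$ is a smoothing of $\Gamma/G$, so it is rational. Since all components of $\Gamma$ are elliptic, $\chi(S)$ is $-2$ times the number of nodes.

Finally, $\Pic^G(A)$ is discrete, so $\cO(\bar S)\cong\cO(D_0)$ lies in $J$. Thus (iii) holds for the cube of some linearized line bundle, and $\rho$ acts trivially on this cube at all points of $P_0$. Let $L$ be this cube, twisted by a character of $G$ with $\rho\mapsto\omega$. Then (iii) and (iv) hold, and $\rho^{\pm1}$ satisfy the hypothesis of (d). So do $\tau^{\pm1}$, which have no fixed points in $A$.
\end{proof}

\section{Complex manifolds with concentrated Betti numbers}\label{sec:4}

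\subsection{Dimension 8}

\begin{proof}[Proof of Theorem \ref{A}]
Take $g=3$ and $\Phi=\Phi_3$. By Proposition \ref{matrix}, the map $B\mapsto\Phi^TB\Phi-B$ is bijective on matrices with entries in any ideal of $\Z[\omega]$. It commutes with conjugate transposition, so it is bijective on $\cH_r$.

Let $H\in\cH_r$ satisfy one of the positivity conditions of Proposition \ref{smooth}. Theorem \ref{real} gives a simply connected compact complex manifold $X$ of real dimension $8$ on which $G=\Z/r$ acts freely. Put $Y=X/G$, so that $\pi_1(Y)=\Z/r$. By (b) and the Lefschetz hyperplane theorem,
\[
H^1(Y)=H^2(Y)=0,\qquad H^3(Y)=H^1(S)^G=H^1(A)^G=0 .
\]
So the cohomology of $Y$ is concentrated in degrees $0,4,8$.

The total Chern class of $S$ is $(1+H)^{-1}$. Hence $c_1^2(S)=c_2(S)=6\det H$, and
\[
\sigma(S)=\tfrac13\bigl(c_1^2(S)-2c_2(S)\bigr)=-2\det H .
\]
The signature of a closed oriented $S^1$--manifold equals that of its fixed set, oriented so that all normal weights are positive (\cite[5.8]{HBJ92}). By (a), this orientation of $S$ is opposite to the complex one. Dividing by the degree of the covering $X\to Y$, we get
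\[
\chi(Y)=\frac{6\det H}{r},\qquad\sigma(Y)=\frac{2\det H}{r}.
\]
These two numbers show that $Y$ has the rational cohomology ring of $N_{\chi/6}$.

For $r=2$ take $H=\operatorname{diag}(2,2,2m)$ with any $m\geq1$. Then $\chi(Y)=24m$.

For $r=3$ write $\vartheta=\sqrt{-3}$ and take, for $\beta\in\Z[\omega]$ and $\ell\in\Z$,
\[
H=\begin{pmatrix}12&\vartheta&\vartheta\beta\\ \bar\vartheta&12&0\\ \bar\vartheta\bar\beta&0&3\ell\end{pmatrix},
\qquad\det H=9\,(47\ell-4|\beta|^2).
\]
The norm $|\beta|^2$ takes every value modulo the prime $47$. Fix one $\beta$ for each value. For these finitely many $\beta$ and all large $\ell$, the matrix $H-9I_3$ is positive definite, since its upper left $2\times2$ block is. Thus $\chi(Y)=18(47\ell-4|\beta|^2)$ runs through all sufficiently large multiples of $18$.
\end{proof}

The first members of the family with $r=2$ are
\begin{align*}
&\chi=24,\ \ \sigma=8,&&(a,b)=(15,7);\\
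&\chi=48,\ \ \sigma=16,&&(a,b)=(31,15);\\
&\chi=72,\ \ \sigma=24,&&(a,b)=(47,23).
\end{align*}
Here $S\subset E^3$ is defined by a general polynomial of degrees $(1,1,m)$ in $\wp(y_1),\wp(y_2),\wp(y_3)$, where $\wp$ is the Weierstrass function.

\subsection{Dimension 12}

\begin{proof}[Proof of Theorem \ref{B}]
Let $G=(\Z/3)^2$ and $q$ be as in Proposition \ref{curves}. For each positive multiple $N$ of $q$, Theorem \ref{real} gives a compact complex threefold $Z_N$ with finite fundamental group and with a $G$--action such that
\[
b_1=b_2=0,\qquad H^3(Z_N)^G=H^1(S/G)=0,\qquad\chi(Z_N)=-18(2N-1).
\]
The subgroups $\langle\tau\rangle$ and $\langle\rho\rangle$ act freely on $Z_N$.

The other two subgroups of order $3$ are $\langle\tau\rho\rangle$ and $\langle\tau^{-1}\rho\rangle$. The automorphism $\iota$ of $G$ given by $\iota(\tau)=\tau\rho$ and $\iota(\rho)=\tau^{-1}\rho$ carries them to $\langle\rho\rangle$ and $\langle\tau\rangle$. Therefore the action $h(z,z')=(hz,\iota(h)z')$ on $Z_q\times Z_N$ is free. The quotient $Y$ is a compact complex manifold of real dimension $12$ with finite fundamental group.

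The cohomology of $Z_q\times Z_N$ lies in degrees $0,3,6,9,12$, and it has no nonzero invariants in degrees $3$ and $9$. So the cohomology of $Y$ is concentrated in degrees $0,6,12$. A product of two $6$--manifolds has signature zero, so $\sigma(Y)=0$. Finally
\[
\chi(Y)=36\,(2q-1)(2N-1),
\]
which runs through an infinite arithmetic progression as $N$ runs through the positive multiples of $q$.
\end{proof}

\subsection{Higher dimensions}

\begin{proof}[Proof of Theorem \ref{Cthm}]
Write $n=2g+2$, and take $r=2$ and $\Phi=\Phi_g$. By Proposition \ref{matrix}, the image of $B\mapsto\Phi^TB\Phi-B$ has finite index in $\cH_2$. So it contains $H=2mI_g$ for arbitrarily large $m$. Proposition \ref{smooth} and Theorem \ref{real} give a compact complex manifold $Y=X/G$ with $\pi_1(Y)=\Z/2$, $b_1=b_2=0$, and
\[
\chi(Y)=\tfrac12\chi(S)=\tfrac12(-1)^{g-1}g!\,(2m)^g .
\]
For odd $k$ with $3\leq k<n/2$, the Lefschetz theorem gives $H^k(Y)=H^{k-2}(A)^G=0$. This includes $k=3$. If $4$ divides $n$, the remaining odd Betti numbers vanish by duality.
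\end{proof}

\begin{remark}
These theorems do not settle the whole realization problem. The manifolds $Y$ are not simply connected: in dimension $8$ the universal cover $X$ has $b_2=0$ but $b_3=6$. Our $8$--dimensional examples have Todd genus $(3\sigma-\chi)/48=0$, so we say nothing about the solutions of \eqref{su8} with $3\sigma\neq\chi$. Nor does the construction give concentrated Betti numbers in any dimension $4k\geq16$.
\end{remark}

\end{document}
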